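\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mod}{\mathrm{Mod}(S)}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\CL}{\mathcal{CL}(S)}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}

\title[Amenable actions of the mapping class group]{Quasi-trees and hyperfiniteness for amenable actions of the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Let $S$ be an orientable surface of finite type. We prove that every amenable action of the mapping class group of~$S$ on a second countable locally compact space induces a hyperfinite orbit equivalence relation. Przytycki and Sabok proved hyperfiniteness for particular spaces of laminations. Our argument uses a product of quasi-trees and a distributed algorithm, and it applies also to free amenable actions of any group with property (QT).
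\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let a countable group act by Borel maps on a standard Borel space. Its orbit equivalence relation is \emph{hyperfinite} if it is the union of an increasing sequence of Borel equivalence relations with finite classes. Hyperfinite relations are universally amenable (see Section~\ref{sec:amenability}), and it is a long-standing problem whether the two notions coincide.

Let $S$ be an oriented surface of genus $g$ with $n$ punctures and negative Euler characteristic, and let $\Mod$ be its mapping class group. Przytycki and Sabok \cite{PS} proved that $\Mod$ induces hyperfinite relations on the Gromov boundaries of the arc graph and the curve graph $\mathcal C(S)$, and on the space $\CL$ of complete geodesic laminations. The last two actions were known to be amenable \cite{Ham,Kid}. We show that for $\Mod$, amenability alone is enough.

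\begin{thm}
\label{thm:main}
Let $\Mod$ act by homeomorphisms on a second countable locally compact Hausdorff space. The following are equivalent.
\begin{enumerate}[(i)]
\item The action is universally amenable.
\item All point stabilisers are amenable, and the orbit equivalence relation is hyperfinite.
\end{enumerate}
\end{thm}

Write $\Prob(Z)$ for the space of Borel probability measures on~$Z$. The same method gives:

\begin{cor}
\label{cor:measures}
Suppose that $3g-3+n\geq 2$. The orbit equivalence relations of $\Mod$ on $\Prob(\CL)$ and on $\Prob(\partial\mathcal C(S))$ are hyperfinite.
\end{cor}

Restricting to Dirac measures, we recover \cite[Cor~1.2 and~1.3]{PS} for these surfaces. The result of \cite{PS} on the arc graph is not a special case, since there the stabilisers can be non-amenable.

Both statements come from a theorem about a larger class of groups. A \emph{quasi-tree} is a connected graph quasi-isometric to a tree. Suppose that a countable group $\Gamma$ acts on quasi-trees $Y_1,\ldots,Y_k$ with base vertices~$o_i$, and put $|\gamma|=\max_i d(o_i,\gamma o_i)$. We say that these actions have \emph{exponential orbit growth} if there is $C$ with
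\[
\#\{\gamma\in\Gamma : |\gamma|\leq L\}\leq e^{CL}\qquad\text{for all } L\geq 1.
\]
Let $\Q$ be the class of countable groups having a finite index subgroup that admits such actions. It is closed under taking subgroups and finite products.

A finitely generated group has \emph{property (QT)} if a finite index subgroup acts on finitely many quasi-trees so that the orbit maps to their product are quasi-isometric embeddings. Such a group lies in~$\Q$. Bestvina, Bromberg, and Fujiwara \cite{BBF} proved that $\Mod$ has property (QT), and so do residually finite hyperbolic groups. Coxeter groups give further examples \cite{DJ}.

\begin{thm}
\label{thm:general}
Let $\Gamma\in\Q$ act by Borel maps on a standard Borel space~$X$. Suppose that $X$ is an increasing union of a sequence of uniformly amenable sets (see Definition~\ref{def:uniform}), and that all point stabilisers are finitely generated and virtually abelian. Then the orbit equivalence relation is hyperfinite.
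\end{thm}

We do not settle the problem for arbitrary amenable Borel actions of $\Mod$. Our proof needs the uniformity provided by local compactness. Without it, the problem is to our knowledge open even for free actions of the free group~$F_2$.

\subsection{Amenability}
\label{sec:amenability}
A Borel action of a countable group~$\Gamma$ is \emph{universally amenable} if it is amenable in the sense of Zimmer for every quasi-invariant Borel probability measure. The same term is used for orbit equivalence relations. For each such measure, the action is amenable exactly when the relation is amenable and almost all stabilisers are amenable \cite[Thm~5.1]{AEG}.

We view $\Prob(\Gamma)$ as a subset of $\ell^1(\Gamma)$, with $\Gamma$ acting by left translation.

\begin{defin}
\label{def:uniform}
Let $\Gamma$ act by Borel maps on~$X$. A Borel set $K\subseteq X$ is \emph{uniformly amenable} if for every finite $F\subseteq\Gamma$ and $\varepsilon>0$ there is a Borel map $p\colon K\to\Prob(\Gamma)$ such that
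\[
\|p(\gamma x)-\gamma p(x)\|_1\leq\varepsilon\qquad\text{whenever } \gamma\in F \text{ and } x,\gamma x\in K.
\]
\end{defin}

This is a version for actions of notions studied by Elek and Tim\'ar \cite{ET}, and by Naryshkin and Vaccaro \cite{NV2}. By \cite[Thm~3.3.7]{ADR}, a universally amenable action by homeomorphisms on a second countable locally compact Hausdorff space is topologically amenable. Consequently, all compact subsets of that space are uniformly amenable.

\subsection{Hyperfiniteness}
\label{sec:history}
Dougherty, Jackson, and Kechris proved that tail equivalence on sequences over a countable alphabet is hyperfinite \cite{DJK}. Most results on boundary actions are proved by coding boundary points with such sequences. Besides \cite{PS}, they include the theorems on hyperbolic groups \cite{MS,NV1} and on acylindrically hyperbolic groups \cite{O1}. Shinko, Weilacher, and Yu \cite{SWY} passed from one shift map to commuting bounded-to-one maps, and Oyakawa \cite{O2} applied this to Roller boundaries of products of uniformly locally finite trees.

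Less is known when one assumes only amenability. The closest result to ours is due to Naryshkin and Vaccaro \cite{NV2}. They proved that a free amenable action of a virtually free group on a $\sigma$-compact Polish space is hyperfinite. Like them, we rely on the Borel asymptotic dimension of Conley, Jackson, Marks, Seward, and Tucker-Drob \cite{CJMST}. See \cite{GMRS} for the current state of the related problem for amenable groups.

There are two difficulties in the case of $\Mod$. First, amenability gives only approximately equivariant measures, and no boundary points to code. Secondly, the quasi-trees are not locally finite and the actions on them are not proper, so there are no evident commuting maps.

We deal with these as follows. The measure of a point $x$ determines a \emph{target} vertex in each quasi-tree, obtained by walking towards the bulk of the measure. This is a quantitative form of the choice between a barycentre and an end of a tree, which goes back to Adams \cite{Ada}. We then consider the points of the orbit whose targets lie ahead of~$x$. Their targets form a set of polynomial growth. Because balls separate quasi-trees, the relevant part of this set is exactly the same for $x$ and its neighbours. Finally, we thin it out with an algorithm of Schneider and Wattenhofer \cite{SW}, which inspects only that part. The use of distributed algorithms in Borel combinatorics follows Bernshteyn \cite{Ber}, and Bernshteyn and Yu \cite{BY}.

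\smallskip

\textbf{Organisation.} In Section~\ref{sec:targets} we define targets and state the two outside results behind the main argument. Section~\ref{sec:key} contains three lemmas about a single quasi-tree. In Section~\ref{sec:hyper} we prove Theorem~\ref{thm:general} for free actions. In Section~\ref{sec:stab} we treat stabilisers, which completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:general}. Corollary~\ref{cor:measures} is proved in Section~\ref{sec:lam}.

\section{Targets}
\label{sec:targets}

\subsection{Quasi-trees}
Let $Y$ be a quasi-tree, with the path metric $d$ on its vertices. The Gromov product is
\[
(a|b)_u=\tfrac12\big(d(u,a)+d(u,b)-d(a,b)\big).
\]
It is $1$-Lipschitz in each of the three variables, and it satisfies
\begin{equation}
\label{eq:sum}
(u|w)_v+(v|w)_u=d(u,v).
\end{equation}
The graph $Y$ is hyperbolic. Moreover, a geodesic in $Y$ lies in a uniformly bounded neighbourhood of any edge-path with the same endpoints (see the bottleneck property in \cite{Man1}). Thus there is an integer $\delta\geq 1$ such that for all vertices $a,b,c,u$ and every edge-path $P$ from $a$ to $b$ we have
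\begin{align}
(a|b)_u&\geq \min\{(a|c)_u,(c|b)_u\}-\delta,\label{eq:hyp}\\
(a|b)_u&\geq d(u,P)-\delta.\label{eq:bottle}
\end{align}
We say that $v$ is \emph{$\lambda$-between} $u$ and $w$ if $(u|w)_v\leq\lambda$.

\begin{lemma}
\label{lem:between}
If $v$ and $v'$ are $\lambda$-between $u$ and $w$, then
\[
d(v,v')\leq |d(u,v)-d(u,v')|+2\lambda+2\delta.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:sum} we have $(v|w)_u\geq d(u,v)-\lambda$, and likewise for~$v'$. By \eqref{eq:hyp}, it follows that $(v|v')_u\geq\min\{d(u,v),d(u,v')\}-\lambda-\delta$. It remains to substitute this into $d(v,v')=d(u,v)+d(u,v')-2(v|v')_u$.
\end{proof}

\subsection{Walking towards a measure}
Fix an even integer $L\geq 6$, and put
\[
\theta(t)=\frac35+\frac{2t}{5L}.
\]
Thus $\theta(L/2)=\frac45$ and $\theta(L)=1$. All measures on $Y$ will be finitely supported probability measures on its vertex set.

\begin{defin}
\label{def:target}
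Let $u$ be a vertex and let $\mu$ be a measure on~$Y$. Let $\ell$ be the largest integer for which there is a vertex $z$ with
\[
\mu\{w : (z|w)_u\geq\ell\}\geq\theta(\ell).
\]
Note that $0\leq\ell\leq L$ and $d(u,z)\geq\ell$. A \emph{target} of $(u,\mu)$ is a vertex $v$ at distance $\ell$ from $u$ on a geodesic from $u$ to such a vertex~$z$. The target is \emph{far} if $\ell\geq L/2$, and \emph{near} otherwise.

A vertex $a$ is \emph{behind} a far target $v$ of $(u,\mu)$ if there is an edge-path from $a$ to $u$ all of whose vertices are at distance $>3\delta$ from~$v$. By convention, every vertex is behind a near target.
\end{defin}

These notions are preserved by automorphisms of~$Y$. If $(z|w)_u\geq\ell$, then $(v|w)_u\geq\ell-\delta$ by \eqref{eq:hyp}, and so $(u|w)_v\leq\delta$ by \eqref{eq:sum}. Hence a target $v$ of $(u,\mu)$ satisfies
\begin{equation}
\label{eq:shadow}
\mu\{w : v\text{ is $\delta$-between $u$ and $w$}\}\geq\tfrac35.
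\end{equation}

\subsection{Dimension and local rules}
An extended metric is a metric that may take the value~$\infty$. It is \emph{proper} if its balls of finite radius are finite. A proper Borel extended metric on a standard Borel space has \emph{Borel asymptotic dimension} $\leq m$ if for every $r$ there is a Borel equivalence relation whose classes have uniformly bounded diameter, and such that each ball of radius $r$ meets at most $m+1$ classes.

\begin{thm}[{\cite[Thm~7.3]{CJMST}}]
\label{thm:union}
Let $\rho_1\geq\rho_2\geq\cdots$ be proper Borel extended metrics on a standard Borel space, each of finite Borel asymptotic dimension. Then the equivalence relation $\{(x,y):\inf_j\rho_j(x,y)<\infty\}$ is hyperfinite.
\end{thm}

A set of vertices of a graph is \emph{independent} if no two of them are adjacent. The graph has \emph{independence bounded by} a function $q$ if, for each $j\geq 1$, an independent set contained in a ball of radius $j$ has at most $q(j)$ elements. The degrees of such a graph can be arbitrarily large. Let $\log^*$ denote the iterated logarithm.

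\begin{thm}[\cite{SW}]
\label{thm:SW}
For every polynomial $q$ there is an integer $c_0$ such that the following holds for all $N\geq 2$. To each graph $G$ with vertex set contained in $\{1,\ldots,N\}$ and with independence bounded by~$q$, one can assign a maximal independent set $I(G)$, so that whether a vertex $v$ belongs to $I(G)$ depends only on $v$ and on the labelled subgraph induced on the ball of radius $c_0\log^*N$ around~$v$.
\end{thm}

In \cite{SW} this is phrased as a deterministic distributed algorithm that finds a maximal independent set in $O(\log^*N)$ rounds. The vertices of $G$ serve as the identifiers, and $G$ can be padded with isolated vertices so that it has exactly $N$ of them.

\section{Key lemmas}
\label{sec:key}

We keep the notation $Y,\delta,L$. The first lemma says that targets are stable, with an error that does not depend on~$L$.

\begin{lemma}
\label{lem:stable}
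Let $v,v'$ be targets of $(u,\mu),(u',\mu')$, respectively. Suppose that $d(u,u')\leq r$ for an integer $r\geq\delta$, and that $\|\mu-\mu'\|_1\leq\frac1{5L}$. Then $d(v,v')\leq 8r$.
\end{lemma}
\begin{proof}
Let $\ell=d(u,v)$ and $\ell'=d(u',v')$, and let $z$ be as in Definition~\ref{def:target} for $(u,\mu)$. Then
\[
\mu'\{w:(z|w)_{u'}\geq\ell-r\}\geq\theta(\ell)-\tfrac1{5L}\geq\theta(\ell-r),
\]
so $\ell'\geq\ell-r$. By symmetry $|\ell-\ell'|\leq r$, and hence $|d(u,v)-d(u,v')|\leq 2r$.

By \eqref{eq:shadow}, there is a vertex $w$ such that $v$ is $\delta$-between $u$ and~$w$, and $v'$ is $\delta$-between $u'$ and~$w$. Indeed, each of these two conditions on $w$ has $\mu$-measure $>\frac12$. Then both $v$ and $v'$ are $(\delta+r)$-between $u$ and~$w$. Lemma~\ref{lem:between} gives $d(v,v')\leq 4r+4\delta\leq 8r$.
\end{proof}

Next, we show that from any vertex behind a target, one passes close to the target on the way to a definite part of the measure.

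\begin{lemma}
\label{lem:behind}
Let $v$ be a target of $(u,\mu)$, and let $a$ be behind~$v$. Then
\[
\mu\{w : v\text{ is $5\delta$-between $a$ and $w$}\}\geq\tfrac15.
\]
\end{lemma}
\begin{proof}
Suppose first that $v$ is far. By \eqref{eq:bottle} we have $(u|a)_v>2\delta$. If $(u|w)_v\leq\delta$, then \eqref{eq:hyp} gives $\min\{(u|a)_v,(a|w)_v\}\leq 2\delta$, and so $(a|w)_v\leq2\delta$. Thus the lemma follows from \eqref{eq:shadow}.

Now suppose that $v$ is near, so that $\ell=d(u,v)$ satisfies $\ell+1\leq L/2$. Assume for contradiction that the set $Z=\{w:(a|w)_v>5\delta\}$ has measure $>\frac45$. By \eqref{eq:shadow}, there is $z\in Z$ with $(u|z)_v\leq\delta$. For each $w\in Z$, inequality \eqref{eq:hyp} gives $(z|w)_v>4\delta$. Applying it once more, we obtain $(u|w)_v\leq 2\delta$. Therefore
\[
(z|w)_u=d(u,v)+(z|w)_v-(u|z)_v-(u|w)_v>\ell+\delta\geq\ell+1.
\]
Since $\mu(Z)>\frac45\geq\theta(\ell+1)$, this contradicts the maximality of~$\ell$.
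\end{proof}

The vertices with this property form a set of linear growth.

\begin{lemma}
\label{lem:cover}
For a vertex $a$ and a measure~$\mu$, let $\Theta(a,\mu)$ be the set of vertices $v$ with
\[
\mu\{w : v\text{ is $5\delta$-between $a$ and $w$}\}\geq\tfrac16.
\]
Let $s\geq48\delta$ and let $j\geq1$ be an integer. Then the intersection of $\Theta(a,\mu)$ with any ball of radius $js$ can be covered by $54j$ sets of diameter $\leq s$.
\end{lemma}
\begin{proof}
Let $A$ be a finite subset of this intersection with pairwise distances $>s/2$. For a vertex~$w$, let $A_w$ be the set of $v\in A$ that are $5\delta$-between $a$ and~$w$. By Lemma~\ref{lem:between}, the numbers $d(a,v)$ for $v\in A_w$ differ pairwise by more than $s/2-12\delta\geq s/4$. They lie in an interval of length $2js$, so $|A_w|\leq 8j+1\leq9j$. Integrating over~$w$, we obtain $|A|/6\leq 9j$. If $A$ is maximal, then the balls of radius $s/2$ around its elements form the required cover.
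\end{proof}

\section{Hyperfiniteness}
\label{sec:hyper}

\begin{rem}
\label{rem:pass}
Let $K$ be uniformly amenable for an action of~$\Gamma$, and let $\Lambda<\Gamma$. There is a map $\Gamma\to\Lambda$ that commutes with left multiplication by~$\Lambda$. Pushing measures forward by this map, we see that $K$ is uniformly amenable for~$\Lambda$. In particular, the stabiliser of any point of $K$ satisfies Reiter's condition, so it is amenable.

Suppose moreover that a normal subgroup $H$ of $\Lambda$ acts trivially on a $\Lambda$-invariant Borel set~$X'$. Pushing forward once more shows that $K\cap X'$ is uniformly amenable for $\Lambda/H$.
\end{rem}

Until the end of the proof of Theorem~\ref{thm:dim}, we assume that $\Gamma$ acts on quasi-trees $Y_1,\ldots,Y_k$ with exponential orbit growth, and that it acts freely by Borel maps on~$X$. We choose $\delta$ that works for all the~$Y_i$.

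For $x,y\in X$ in the same orbit, let $c(x,y)\in\Gamma$ be defined by $c(x,y)y=x$. Then $c(x,y)c(y,z)=c(x,z)$. For distinct $x,y$ in the same orbit put $\rho(x,y)=\max\{1,|c(x,y)|\}$, and for $x,y$ in different orbits put $\rho(x,y)=\infty$. This defines a proper Borel extended metric.

\begin{thm}
\label{thm:dim}
If $K\subseteq X$ is uniformly amenable, then the restriction of $\rho$ to $K$ has Borel asymptotic dimension $<216^k$.
\end{thm}

We first set up the construction. Fix an integer $r\geq 6\delta$ and put $s=8r$. Let $c_0$ be given by Theorem~\ref{thm:SW} for $q(j)=(54j)^k$. For an even integer~$L$, put
\[
N=1+\#\{\gamma:|\gamma|\leq 3L\},\qquad T=c_0\log^*N.
\]
By exponential orbit growth, $T=O(\log^*L)$. We can thus fix $L$ so large that
\begin{equation}
\label{eq:L}
(T+3)s\leq L/4.
\end{equation}

Choose a Borel map $p\colon K\to\Prob(\Gamma)$ as in Definition~\ref{def:uniform}, for $F=\{\gamma:|\gamma|\leq3L\}$ and $\varepsilon=\frac1{5L}$. Starting with a smaller $\varepsilon$ and approximating, we can assume that all $p(x)$ are finitely supported and have rational values. Let $\mu_i(x)$ be the push-forward of $p(x)$ under $\gamma\mapsto\gamma o_i$. Then for $x,y\in K$ we have
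\begin{equation}
\label{eq:close}
\|\mu_i(x)-c(x,y)\mu_i(y)\|_1\leq\tfrac1{5L}\qquad\text{if }\rho(x,y)\leq3L.
\end{equation}

Choose a target $t_i(x)$ of $(o_i,\mu_i(x))$, depending only on $i$ and $p(x)$. The \emph{type} $\tau(x)$ is the set of those $i$ for which $t_i(x)$ is far. For $x,y\in K$ in the same orbit, put
\[
\sigma(x,y)=\max_i\, d\big(t_i(x),c(x,y)t_i(y)\big).
\]
This is a pseudometric on the intersection of $K$ with each orbit. Since $d(o_i,t_i(x))\leq L$, we have
\begin{equation}
\label{eq:rhosigma}
\rho(x,y)\leq\sigma(x,y)+2L.
\end{equation}

\begin{defin}
For $x\in K$, let $W(x)$ be the set of $y\in K$ in the orbit of $x$ such that
\begin{itemize}
\item $\tau(y)=\tau(x)$ and $\sigma(x,y)\leq L/4$, and
\item for each~$i$, the vertex $c(y,x)o_i$ is behind the target $t_i(y)$ of $(o_i,\mu_i(y))$.
\end{itemize}
Let $G(x)$ be the graph with vertex set $W(x)$ in which distinct $y,y'$ are adjacent if $\sigma(y,y')\leq s$.
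\end{defin}

Note that $x\in W(x)$, since $L/2>3\delta$.

\begin{lemma}
\label{lem:independence}
Let $y_0\in W(x)$ and $j\geq 1$. An independent set of $G(x)$ whose elements $y$ satisfy $\sigma(y_0,y)\leq js$ has at most $(54j)^k$ elements. In particular, $G(x)$ has independence bounded by~$q$.
\end{lemma}
\begin{proof}
For $y\in W(x)$, put $v_i(y)=c(x,y)t_i(y)$. This is a target of the pair $\big(c(x,y)o_i,c(x,y)\mu_i(y)\big)$, and $o_i$ is behind it. By \eqref{eq:rhosigma} we have $\rho(x,y)\leq 3L$, so \eqref{eq:close} applies. Since $\frac15-\frac1{5L}\geq\frac16$, Lemma~\ref{lem:behind} shows that $v_i(y)\in\Theta(o_i,\mu_i(x))$.

For $y,y'\in W(x)$ we have $\sigma(y,y')=\max_i d(v_i(y),v_i(y'))$. Using Lemma~\ref{lem:cover} for each~$i$, we cover $\{y\in W(x):\sigma(y_0,y)\leq js\}$ by $(54j)^k$ sets of $\sigma$-diameter $\leq s$. Each of these contains at most one element of an independent set.
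\end{proof}

The next lemma is the reason for defining the word `behind' in terms of edge-paths. The two sets in it agree exactly, and not just up to bounded distance.

\begin{lemma}
\label{lem:agree}
Let $x,x'\in K$ satisfy $\rho(x,x')\leq r$ and $\tau(x)=\tau(x')$. Then $\sigma(x,x')\leq s$. Furthermore, if $y\in K$ and $\sigma(x,y)\leq L/4-s$, then $y\in W(x)$ if and only if $y\in W(x')$.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:stable} and \eqref{eq:close}. It implies that $\sigma(x',y)\leq L/4$. We can assume $\tau(y)=\tau(x)$, since otherwise $y$ lies in neither set. It remains to check, for each $i\in\tau(x)$, that $a=c(y,x)o_i$ is behind $t_i(y)$ if and only if $a'=c(y,x')o_i$ is.

Since $t_i(x)$ is far, we have
\[
d(a,t_i(y))\geq d(o_i,t_i(x))-\sigma(x,y)\geq L/4>r+3\delta,
\]
where the last inequality follows from \eqref{eq:L}. On the other hand, $d(a,a')\leq r$. Thus all the vertices of a geodesic from $a$ to $a'$ are at distance $>3\delta$ from $t_i(y)$, as desired.
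\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
The Borel graph on $K$ joining distinct points at $\rho$-distance $\leq 3L$ has degrees $<N$. By \cite[Prop~4.6]{KST}, it has a proper Borel colouring $\kappa\colon K\to\{1,\ldots,N\}$. Any two points of $W(x)$ are at $\sigma$-distance $\leq L/2$, so by \eqref{eq:rhosigma} the map $\kappa$ is injective on $W(x)$. We use it to label the vertices of $G(x)$. By Lemma~\ref{lem:independence}, Theorem~\ref{thm:SW} applies and yields a maximal independent set $I(x)\subseteq W(x)$ of $G(x)$.

By maximality, some element of $I(x)$ is equal or adjacent to~$x$. Let $f(x)$ be the one of least colour. Then $\sigma(x,f(x))\leq s$, and so $\rho(x,f(x))\leq 3L$. The map $f\colon K\to K$ is Borel. Indeed, $c(x,f(x))$ is determined by the finite set of $\gamma$ with $|\gamma|\leq3L$ and $\gamma x\in K$, together with the values of $p$ and $\kappa$ at these points $\gamma x$. These data form a Borel function of $x$ with countable range.

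We claim that for $x,x'$ as in Lemma~\ref{lem:agree} we have $f(x')\in I(x)$. To see this, let $y=f(x')$. Then $\sigma(x,y)\leq 2s$, so $y\in W(x)$ by Lemma~\ref{lem:agree}. Every vertex $y'$ in the ball of radius $T$ around~$y$, either in $G(x)$ or in $G(x')$, satisfies
\[
\sigma(x,y')\leq(T+2)s\leq L/4-s.
\]
By Lemma~\ref{lem:agree} again, these two balls have the same vertices. They also have the same edges and labels, which are defined by $\sigma$ and $\kappa$ alone. Since $y\in I(x')$, Theorem~\ref{thm:SW} gives $y\in I(x)$, justifying the claim.

Let $B\subseteq K$ be a $\rho$-ball of radius $r/2$, and let $B'$ be the set of points of $B$ of a given type. If $x\in B'$, then by the claim $f(B')$ is an independent set of $G(x)$ within $\sigma$-distance $2s$ of~$x$. By Lemma~\ref{lem:independence}, we have $|f(B')|\leq108^k$. There are $2^k$ types, so $|f(B)|\leq 216^k$.

Thus the fibres of $f$ form a Borel equivalence relation whose classes have diameter $\leq 6L$, and each ball of radius $r/2$ meets at most $216^k$ of them. Since $r$ can be arbitrarily large, the theorem follows.
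\end{proof}

\begin{cor}
\label{cor:free}
Theorem~\ref{thm:general} holds for free actions.
\end{cor}
\begin{proof}
By Remark~\ref{rem:pass} and \cite[Prop~1.3(vii)]{JKL}, we can pass to a finite index subgroup. Hence we can assume that $\Gamma$ acts on quasi-trees with exponential orbit growth. Let $X$ be the union of uniformly amenable sets $K_1\subseteq K_2\subseteq\cdots$. Let $\rho_j$ be equal to $\rho$ on $K_j\times K_j$, and to $\infty$ on all other pairs of distinct points. By Theorem~\ref{thm:dim}, each $\rho_j$ has finite Borel asymptotic dimension. Two points lie in the same orbit if and only if some $\rho_j$ is finite on them, so Theorem~\ref{thm:union} applies.
\end{proof}

\section{Stabilisers}
\label{sec:stab}

To reduce to free actions, we need to divide by stabilisers without leaving the class~$\Q$. Recall that a \emph{quasimorphism} is a map $\beta\colon\Gamma\to\R$ for which $\beta(\gamma\gamma')-\beta(\gamma)-\beta(\gamma')$ is bounded. It is \emph{homogeneous} if it restricts to a homomorphism on each cyclic subgroup, and then it restricts to a homomorphism on each abelian subgroup. If $\beta$ is a non-zero homogeneous quasimorphism, then $\Gamma$ has a Cayley graph on which $\beta$ is a quasi-isometry to $\R$ \ \cite[Lem~4.15]{ABO}.

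\begin{prop}
\label{prop:quotient}
Let $\Gamma\in\Q$, and let $H$ be a finitely generated virtually abelian normal subgroup of~$\Gamma$. Then $\Gamma/H\in\Q$.
\end{prop}
\begin{proof}
We are free to replace $\Gamma$ by a finite index subgroup, and $H$ by its intersection with that subgroup. So assume that $\Gamma$ acts on $Y_1,\ldots,Y_k$ with exponential orbit growth. Let $A$ be a characteristic abelian subgroup of finite index in~$H$. Let $J$ be the set of $i$ for which $H$ has unbounded orbits in~$Y_i$.

Consider $i\in J$. Since $A$ is finitely generated and abelian, one of its elements has unbounded orbits in~$Y_i$. Isometries of quasi-trees are never parabolic \cite[\S3]{Man2}, so this element is loxodromic. Its pair of fixed points in $\partial Y_i$ is shared by all the loxodromic elements of~$A$, and so it is preserved by~$\Gamma$. After passing to a finite index subgroup, we can assume that for each $i\in J$ the group $\Gamma$ fixes both points. Then $\Gamma o_i$ lies in a bounded neighbourhood of a quasi-geodesic joining them. The Busemann quasimorphism $\beta_i$ of one of these points (see \cite[\S4]{Man3}) is homogeneous, and $|\beta_i(\gamma)|-d(o_i,\gamma o_i)$ is bounded on~$\Gamma$.

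Let $\beta=(\beta_i)_{i\in J}\colon\Gamma\to\R^J$. Let $V$ be the linear span of the subgroup $\beta(A)$, and let $\pi$ be the orthogonal projection to~$V^\perp$. Each coordinate of $\pi\circ\beta$ is a homogeneous quasimorphism vanishing on~$A$, and hence on~$H$. Since $(\gamma h)^m\in\gamma^mH$ for all $h\in H$ and all~$m$, homogeneity implies that it descends to $\Gamma/H$. For each non-zero coordinate we take the corresponding Cayley graph of $\Gamma/H$, which is quasi-isometric to~$\R$.

Now consider $i\notin J$. Since $H$ is normal, it moves all the points of $\Gamma o_i$ by a uniformly bounded amount. Let $Z_i$ be the subgraph of $Y_i$ induced on the $D$-neighbourhood of the union of all geodesics with endpoints in $\Gamma o_i$, where $D$ is large. Quadrilaterals in $Y_i$ are thin, so $Z_i$ with its own path metric is quasi-isometrically embedded in~$Y_i$. For the same reason, $H$ moves all the vertices of $Z_i$ by a uniformly bounded amount. Hence $Z_i$ is a quasi-tree, and its projection to the quotient graph $Z_i/H$ is a quasi-isometry.

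We have obtained finitely many quasi-trees with actions of $\Gamma/H$ (if the list is empty, we add a single vertex). Suppose that $\gamma H$ moves the base vertex of each of them by at most $L\geq 1$. Then $\|\pi\beta(\gamma)\|=O(L)$, and $d(o_i,a\gamma o_i)=O(L)$ for all $i\notin J$ and $a\in A$. The subgroup $\beta(A)$ is coarsely dense in~$V$, so we can choose $a\in A$ with $\beta(a)+\beta(\gamma)$ at bounded distance from $\pi\beta(\gamma)$. Then $\|\beta(a\gamma)\|=O(L)$, and consequently $|a\gamma|=O(L)$. All the implicit constants are independent of $\gamma$ and~$L$. Since $a\gamma$ represents the coset $\gamma H$, the number of such cosets is at most exponential in~$L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For a finitely generated virtually abelian subgroup $H<\Gamma$, let $X_H$ be the Borel set of points whose stabiliser equals~$H$. There are countably many such~$H$, and the sets $\Gamma X_H$ cover~$X$. By \cite[Prop~1.3(v,vi)]{JKL}, it suffices to show that the restriction of the orbit equivalence relation to each $X_H$ is hyperfinite.

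This restriction is induced by the free action of $\Lambda/H$ on~$X_H$, where $\Lambda$ is the normaliser of~$H$. We have $\Lambda/H\in\Q$ by Proposition~\ref{prop:quotient}. By Remark~\ref{rem:pass}, the set $X_H$ is an increasing union of sets that are uniformly amenable for $\Lambda/H$. Thus Corollary~\ref{cor:free} applies.
\end{proof}

For mapping class groups, the condition on stabilisers is automatic.

\begin{cor}
\label{cor:mod}
Let $\Mod$ act by Borel maps on a standard Borel space that is an increasing union of a sequence of uniformly amenable sets. Then the orbit equivalence relation is hyperfinite.
\end{cor}
\begin{proof}
We have $\Mod\in\Q$ by \cite{BBF}. The stabilisers are amenable by Remark~\ref{rem:pass}. By the Tits alternative \cite{McC} they are virtually abelian, and by \cite{BLM} they are then finitely generated. Hence Theorem~\ref{thm:general} applies.
\end{proof}

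\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). The space is an increasing union of compact sets, and these are uniformly amenable (see Section~\ref{sec:amenability}). Thus (ii) follows from Remark~\ref{rem:pass} and Corollary~\ref{cor:mod}. Conversely, a hyperfinite relation is amenable for every quasi-invariant measure, so (ii) implies (i) by \cite[Thm~5.1]{AEG}.
\end{proof}

\section{Measures on laminations}
\label{sec:lam}

The space $\CL$, with the Hausdorff topology, is compact and metrisable. The boundary $\partial\mathcal C(S)$ is equivariantly homeomorphic to the space $\mathcal{EL}(S)$ of minimal filling laminations \cite{Kla}. In the latter, $\lambda_j$ converge to $\lambda$ if every Hausdorff limit of a subsequence contains~$\lambda$.

\begin{proof}[Proof of Corollary~\ref{cor:measures}]
By \cite[Thm~1]{Ham}, the action on $\CL$ is topologically amenable, so the entire space $\CL$ is uniformly amenable. Given $F$ and~$\varepsilon$, let $p$ be as in Definition~\ref{def:uniform}. Then the map $\nu\mapsto\int p\,d\nu$ on $\Prob(\CL)$ satisfies the same inequality. Thus $\Prob(\CL)$ is uniformly amenable, and Corollary~\ref{cor:mod} applies to it.

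Each $\lambda\in\mathcal{EL}(S)$ is contained in a complete geodesic lamination \cite[\S2.1]{Ham}. There are only finitely many of these, since they are obtained by adding diagonals to the finitely many ideal polygons and once-punctured ideal polygons of $S\setminus\lambda$. Let $m_\lambda$ be the uniform probability measure on them. The containment relation is closed in $\mathcal{EL}(S)\times\CL$, so by the Lusin--Novikov theorem the map $\lambda\mapsto m_\lambda$ is Borel.

Consequently, $\nu\mapsto\int m_\lambda\,d\nu(\lambda)$ is an equivariant Borel map from $\Prob(\partial\mathcal C(S))$ to $\Prob(\CL)$. Composing it with the maps above shows that $\Prob(\partial\mathcal C(S))$ is uniformly amenable, and we conclude again by Corollary~\ref{cor:mod}.
\end{proof}

\end{document}
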